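\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\NN}{\mathcal{N}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The exact number of absorbing windows for triangulation sensing\\ in two and three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cell can locate a source of diffusing molecules by comparing the steady-state fluxes at its receptors. Matched asymptotics and numerical inversion have suggested that three narrow absorbing windows suffice for one source, in both two and three dimensions. Here we determine the number of windows for the exact boundary value problem. In two dimensions, $N$ fluxes determine the positions and rates of every configuration of at most $K$ sources if and only if $N\ge 4K-1$. This threshold does not depend on the shape of the cell or on the sizes and positions of the windows. It is unchanged by reflecting obstacles, variable diffusivity, killing and partial absorption. For pure diffusion, $4K-1$ windows also attain the optimal stability exponent $1/(2K-1)$ and the optimal error $n^{-1/(4K-2)}$ from $n$ absorbed particles. In three dimensions, three windows never suffice on a bounded cell: almost every distant source has a twin with the same rate and the same fluxes. Four small windows at the vertices of a regular tetrahedron on a ball determine both position and rate outside any prescribed layer around the membrane. On any smooth cell, four suitably placed small windows determine all distant sources.
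\end{abstract}

\section{Introduction}
The fluxes of Brownian particles to small targets are usually computed by matched asymptotics, which reduces a mixed boundary value problem to a linear system involving a Neumann--Green's function. This answers the direct question of how many particles each target receives. A navigating cell faces the inverse question, since it has access to the fluxes and needs the position of whatever emits the particles. Before asking how a cell might carry out this computation, one must know when it has a unique answer.

The goal of this paper is to find how many windows are needed for uniqueness. Section~\ref{s:model} describes the model. In Section~\ref{s:2D} we prove that the number is exactly $4K-1$ for $K$ sources in the plane (Theorem~\ref{t:2D}). In Section~\ref{s:3D} we show that for one source in space three windows always fail, and we give conditions under which four succeed (Theorems~\ref{t:three} and~\ref{t:four}). In Section~\ref{s:acc} we determine the accuracy of the planar reconstruction (Theorems~\ref{t:stab} and~\ref{t:stat}).

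\subsection{Source recovery from receptor fluxes}
Dobramysl and Holcman introduced triangulation sensing in \cite{DH1,DH2,DH3} and reviewed it in \cite{DH}. They computed small-window expansions in geometries with an explicit Green's function, and recovered one source by intersecting level curves or surfaces of the fluxes. They concluded that three windows suffice in both dimensions. They left obstacles and killing for future work, and expected partial absorption not to affect the mechanism.

Later studies treated the influence of receptor organization \cite{LLM}, the information carried by early arrivals \cite{LBN,FLL}, and the computation of narrow-window asymptotics for general cell shapes \cite{CHL,LBGHW}.

\subsection{Limits of the known results and related methods}
To our knowledge, global uniqueness has not been proved for the exact window problem, even for one source, and the number of windows needed for several sources is unknown. Uniqueness theorems for point sources typically use much richer data, such as Cauchy data on the boundary \cite{EH} or fluxes recorded as functions of time \cite{GZZ,DCK}. Here the data are $N$ real numbers.

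Our proofs use several classical ideas. Following level lines to the boundary goes back to the Rad\'o--Kneser--Choquet theorem; see \cite{AN} for variable coefficients and \cite{BV} for an application to crack detection. The bound on sign changes in Section~\ref{s:2D} is related to the total positivity of planar hitting probabilities \cite{Fo}, but the sources here are arbitrary interior points with no natural order. Counting zeros to identify a mixture from binned data has been used for Gaussian mixtures on the line \cite{ABK}. The argument for the ball combines a monotone likelihood ratio with a single-crossing comparison of variances, as in \cite{KN}. The exponent $1/(4K-2)$ and the comparison of moments with the Wasserstein distance come from the theory of finite mixtures \cite{HK,WY}; see also \cite{Mo} for recovery from harmonic moments. What is new in Section~\ref{s:acc} is that any $4K-1$ window counts attain this rate.

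\section{Modeling the absorption fluxes}\label{s:model}
\subsection{The two-dimensional problem}
Particles move in a connected open set $D\subset\R^2=\C$ with smooth boundary and outer normal $n$. One component $\Gamma$ of $\p D$ is a Jordan curve, the membrane. The other components, if any, are obstacles or walls, and $D$ may be unbounded. The windows $\Gamma_1,\dots,\Gamma_N$, $N\ge1$, are nonempty open arcs of $\Gamma$ with disjoint closures. Their union is $\Gamma_a$. The diffusivity $\sigma>0$ and the killing rate $k\ge0$ are smooth on $\overline D$. The geometry and the coefficients are known.

For a source $\lambda=\sum_i a_i\delta_{x_i}$ with distinct $x_i\in D$, the steady-state concentration solves
\begin{equation}\label{e:bvp}
LP:=-\operatorname{div}(\sigma\nabla P)+kP=\lambda\ \text{ in }D,\qquad \p_nP=0\ \text{ on }\p D\setminus\overline{\Gamma_a}.
\end{equation}
On $\Gamma_a$ we impose either $P=0$ (\emph{perfect} windows) or $\sigma\p_nP+\kappa P=0$ with a constant $\kappa>0$ (\emph{partial} windows). The flux density and the fluxes are
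\begin{equation}
f=-\sigma\p_nP\ \text{ on }\Gamma_a,\qquad \Phi_j(\lambda)=\int_{\Gamma_j}f\,ds .
\end{equation}
Physical sources have $a_i>0$. We allow both signs so that two configurations can be subtracted.

To fix the behavior at infinity, let
\[
\E(g,h)=\int_D(\sigma\nabla g\cdot\nabla h+kgh)\,dx,
\]
with the additional term $\kappa\int_{\Gamma_a}gh\,ds$ for partial windows. Let $H$ be the completion, for this inner product, of the $H^1(D)$ functions of bounded support, which are required to vanish on $\Gamma_a$ for perfect windows. The solution $P$ is characterized by two conditions. First, $(1-\theta)P\in H$ whenever $\theta\in C_c^\infty(D)$ equals one near the sources. Second,
\begin{equation}\label{e:weak}
\E(P,\varphi)=\int\varphi\,d\lambda\quad\text{for all $\varphi\in H$ that are smooth near the sources.}
\end{equation}
One obtains $P$ from local fundamental solutions and the Lax--Milgram lemma. For pure diffusion outside a bounded cell, it is the solution that is bounded at infinity.

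We use the following standard facts. If $a_i\neq0$, then $P$ tends to $\pm\infty$ at $x_i$, with the sign of $a_i$. Elsewhere solutions are smooth up to the boundary, except at the ends of the windows, where the gradient has at most an inverse square root singularity \cite{Gr}. Finally, a solution of $Lu=0$ in a connected open set is zero if it vanishes to infinite order at a point, or if $u=\p_nu=0$ on a boundary arc \cite{Ar}.

Let $\chi_j$ be a smooth cutoff that equals one near $\overline{\Gamma_j}$ and vanishes near the other windows and the sources. The absorption probability $u_j$ is defined, for all $\varphi\in H$, by
\begin{equation}\label{e:uj}
\begin{aligned}
&u_j\in\chi_j+H,&&\E(u_j,\varphi)=0&&\text{(perfect windows)},\\
&u_j\in H,&&\E(u_j,\varphi)=\kappa\textstyle\int_{\Gamma_j}\varphi\,ds&&\text{(partial windows)}.
\end{aligned}
\end{equation}
The $u_j$ are positive solutions of $Lu=0$, and their boundary data show that they are linearly independent. Green's identity gives the reciprocity relation (Appendix~\ref{a:energy})
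\begin{equation}\label{e:recip}
\Phi_j(\lambda)=\int u_j\,d\lambda .
\end{equation}

\subsection{The three-dimensional problem}
In three dimensions we keep the model of \cite{DH}. The cell $\Omega$ is a bounded smooth domain containing the origin, $D=\R^3\setminus\overline\Omega$ is connected, $\sigma=1$ and $k=0$. The windows are perfect, and they are nonempty relatively open subsets of $\p\Omega$ with disjoint closures. The functions $u_j$ defined by \eqref{e:uj} are positive, harmonic and $O(1/|x|)$ at infinity. By reciprocity, a source of rate $Q$ at $x$ produces the fluxes $\Phi_j=Qu_j(x)$.

\section{Recovering the source positions in 2D}\label{s:2D}
A \emph{nodal domain} of $g$ is a connected component of $\{g>0\}$ or of $\{g<0\}$ in $D$. For $g=P$ we include the sources, where $P=\pm\infty$. A nodal domain \emph{adjoins} $s\in\Gamma$ if it contains all points of $D$ sufficiently close to $s$. We write $D_\Gamma$ for the component of the complement of $\Gamma$ in the Riemann sphere that contains $D$. It is a topological disk.

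\subsection{Sign changes of the flux density}
An \emph{alternation of length $q$} of $f$ is a sequence of $q$ points of $\Gamma_a$, listed in their order along $\Gamma$, at which $f$ is nonzero with alternating signs.

\begin{lemma}\label{l:alt}
If $\lambda$ has at most $m$ atoms, then $f$ has no alternation of length $2m$.
\end{lemma}
\begin{proof}
Every nodal domain $U$ of $P$ contains a source. Otherwise $v=P1_U$ vanishes near all the sources and belongs to $H$ by Lemma~\ref{l:trunc}. Then \eqref{e:weak} gives $\E(v,v)=\E(P,v)=0$, which is impossible. Hence $P$ has at most $m$ nodal domains.

If $f(s)\ne0$, then $P$ has the sign of $f(s)$ at all points of $D$ near $s$. For a perfect window, this holds because $P=0$ on the window and the inward derivative is $f/\sigma$. For a partial window it holds because $f=\kappa P$. An alternation $s_1,\dots,s_q$ therefore defines a word $U_1\cdots U_q$, where $U_i$ is the nodal domain adjoining $s_i$. Neighboring letters are different.

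The word has no subsequence $UVUV$ with $U\ne V$. Indeed, a simple arc in $U$ between the first and third of these boundary points is a crosscut of $D_\Gamma$. It separates the second point from the fourth, so it would have to meet the connected set $V$.

A word on at most $m$ letters with these two properties has length at most $2m-1$ \cite{DS}. To recall the induction, cut the word at all occurrences of its first letter. If $b$ nonempty blocks remain, that letter occurs at most $b+1$ times, and the blocks have disjoint alphabets. The length is thus at most $(b+1)+2(m-1)-b=2m-1$.
\end{proof}

\begin{lemma}\label{l:mean}
Let $f$ be continuous and integrable on $\Gamma_a$ and not identically zero on any window. If $f$ has zero integral over each window, then it has an alternation of length $N+1$.
\end{lemma}
\begin{proof}
Each window contains two points at which $f$ has opposite signs. Listed window by window along $\Gamma$, these $2N$ points show at least $N$ changes of sign.
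\end{proof}

\begin{proposition}\label{p:suff}
If $N\ge2m-1$ and $\lambda\neq0$ has at most $m$ atoms, then $\Phi(\lambda)\ne0$.
\end{proposition}
\begin{proof}
If $f$ vanished on a whole window, both $P$ and $\p_nP$ would vanish there. Unique continuation would give $P=0$ away from the sources, contradicting the singularities. If $\Phi(\lambda)=0$, Lemma~\ref{l:mean} then gives an alternation of length $N+1\ge2m$, contradicting Lemma~\ref{l:alt}.
\end{proof}

\subsection{Indistinguishable sources with fewer windows}
To prove a converse for every placement of the windows, we first describe the Taylor expansions of the $u_j$ at an arbitrary point.

\begin{lemma}\label{l:order}
If $u=\sum_jc_ju_j\not\equiv0$ vanishes to order exactly $p\ge1$ at $x_*\in D$, then at least $2p$ of the coefficients $c_j$ are nonzero.
\end{lemma}
\begin{proof}
We first show that every nodal domain $U$ of $u$ adjoins a point of a window $\Gamma_j$ whose coefficient $c_j$ has the sign of $u$ in $U$. Suppose that $u>0$ in $U$, and set $v=u1_U$.

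For perfect windows, assume that the claim fails. If $c_j>0$, then $v$ vanishes near every point of $\Gamma_j$. If $c_j\le0$, then $0\le v\le u^+$ has zero trace on $\Gamma_j$. Thus $v\in H$ by Lemma~\ref{l:trunc}, and $\E(v,v)=\E(u,v)=0$, a contradiction.

For partial windows, $v\in H$ and $0<\E(v,v)=\kappa\sum_jc_j\int_{\Gamma_j}v\,ds$. Hence some window with $c_j>0$ contains a point $s\in\overline U$ with $u(s)>0$, and $U$ adjoins $s$. This proves the claim.

Since $Lu=0$, the leading Taylor term of $u$ at $x_*$ is a homogeneous harmonic polynomial of degree $p$. There are therefore $2p$ short radial segments issuing from $x_*$ on which $u$ has alternating signs.

These segments lie in distinct nodal domains. Suppose that two of them lie in one domain $U$, say with $u>0$. Joining them in $U$ produces a Jordan curve $J\subset U\cup\{x_*\}$ with a negative nodal domain on each side. The connected curve $\Gamma$ lies entirely on one side of $J$. The negative domain on the other side adjoins no window, which contradicts the claim.

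Now continue each segment, inside its own nodal domain, to a window point given by the claim. We obtain $2p$ simple arcs from $x_*$ to $\p D_\Gamma$ that meet only at $x_*$. Their endpoints have the same cyclic order as the segments, up to orientation. Consecutive endpoints thus lie on windows whose coefficients have opposite signs. Since each window is an arc, the endpoints lie on $2p$ different windows.
\end{proof}

\begin{proposition}\label{p:nec}
Let $m=\lceil N/2\rceil+1$. Every nonempty open subset of $D$ contains distinct points $x_0,\dots,x_{m-1}$ for which there are weights with $(-1)^la_l>0$ and $\Phi(\sum_la_l\delta_{x_l})=0$.
\end{proposition}
\begin{proof}
Place the origin in the given open set. We have $N=2m-3$ or $N=2m-2$. Let $V$ be the span of $u_1,\dots,u_{2m-3}$, and let $V^p$ consist of its elements that vanish to order at least $p$ at $0$. Taking the leading Taylor term embeds $V^p/V^{p+1}$ in the space of homogeneous harmonic polynomials of degree $p$. That space has dimension $1$ for $p=0$ and dimension $2$ for $p\ge1$. Lemma~\ref{l:order} and unique continuation give $V^{m-1}=\{0\}$. Since $\dim V=1+2(m-2)$, the embeddings are onto for all $p\le m-2$.

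If $N=2m-2$, we can therefore subtract an element of $V$ from $u_N$ to obtain a function of order at least $m-1$. By Lemma~\ref{l:order} its order is exactly $m-1$. After rotating the coordinates and multiplying by a constant, its leading term is $\im z^{m-1}$.

In both cases the span of all the $u_j$ has a basis $g_1,\dots,g_N$ whose leading terms are
\begin{equation}\label{e:lead}
1,\qquad \re z^p,\ \im z^p\quad(1\le p\le m-2),\qquad\text{and }\im z^{m-1}\text{ if }N=2m-2 .
\end{equation}
Let $p_j$ be the order of $g_j$. For $a\in\R^m$, $\zeta\in\C^m$ and small $h$, set
\[
\Psi_j(h,a,\zeta)=h^{-p_j}\sum_{l=0}^{m-1}a_l\,g_j(h\zeta_l),\qquad M_p(a,\zeta)=\sum_{l=0}^{m-1}a_l\zeta_l^p .
\]
By Taylor's formula, $\Psi$ extends smoothly to $h=0$. There its components are the real and imaginary parts of the $M_p$ that correspond to \eqref{e:lead}.

Consider the point $\zeta_l=l$, $a_l=(-1)^l\binom{m-1}{l}$. These are the weights of a finite difference of order $m-1$. So $M_p=0$ for $p\le m-2$ and $M_{m-1}$ is real, which gives $\Psi(0,a,\zeta)=0$.

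At this point, the derivative of $(M_0,\dots,M_{m-1})\in\R\times\C^{m-1}$ with respect to $(a_0,\zeta_1,\dots,\zeta_{m-1})$ is block diagonal. Its blocks are $1$ and the complex matrix $(p\,a_l\,l^{p-1})_{1\le p,l\le m-1}$, a rescaled Vandermonde matrix. Hence $\Psi(0,\cdot,\cdot)$ has a surjective derivative. The implicit function theorem gives nearby zeros of $\Psi(h,\cdot,\cdot)$ for all small $h>0$. The points $x_l=h\zeta_l$ are distinct and the weights keep their signs. All the fluxes vanish by \eqref{e:recip}.
\end{proof}

\subsection{The number of windows for $K$ sources}
Let $\mathcal M_K$ be the set of nonzero positive measures on $D$ with at most $K$ atoms.

\begin{theorem}\label{t:2D}
For every domain, every choice of coefficients and every placement of perfect or partial windows as in Section~\ref{s:model}, the flux map $\Phi:\mathcal M_K\to\R^N$ is injective if and only if
\[
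N\ge4K-1 .
\]
For $N\le4K-2$, every nonempty open subset of $D$ supports two different configurations in $\mathcal M_K$ with the same fluxes. For $N=3$, the splitting probabilities $u_j/(u_1+u_2+u_3)$ define a diffeomorphism from $D$ onto an open subset of the probability triangle.
\end{theorem}
\begin{proof}
The difference of two elements of $\mathcal M_K$ has at most $2K$ atoms, so Proposition~\ref{p:suff} gives injectivity for $N\ge4K-1$. If $N\le4K-2$, then $m\le2K$ in Proposition~\ref{p:nec}. The positive and negative parts of the measure constructed there belong to $\mathcal M_K$ and have equal fluxes.

For $N=3$, the case $K=1$ says that the vectors $(u_j(x))_j$ at distinct points are never proportional. The splitting probabilities are therefore injective. By Lemma~\ref{l:order}, no nonzero combination of the $u_j$ vanishes to second order. The $3\times3$ matrix with rows $(u_j,\nabla u_j)$ is thus invertible everywhere, which makes the map a local diffeomorphism.
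\end{proof}

The theorem covers the disk in the plane and the disk in a reflecting strip studied in \cite{DH}. For pure diffusion with perfect windows, the half-plane follows by mapping it conformally onto a disk.

\section{Triangulating a source in 3D}\label{s:3D}
In this section we use the inversion $z=x/|x|^2$. Let $D^*$ be the image of $D$ together with the point $z=0$, which represents infinity.

\subsection{Three windows on a bounded cell}
The distances to three points determine a position only up to a reflection. One might hope that an asymmetric cell or unequal windows would remove this ambiguity. They cannot.

\begin{theorem}\label{t:three}
Let $N\le3$, with any cell and any windows. For every $R_0$ there is an $R$ such that, for almost every $x$ with $|x|>R$, some $x'\ne x$ with $|x'|>R_0$ satisfies $u_j(x')=u_j(x)$ for all $j$.
\end{theorem}
\begin{proof}
If $N<3$, repeat a component so as to have three. We may assume that $R_0$ is so large that the closure of $B=\{|z|<1/R_0\}$ lies in $D^*$. Set $F(z)=(u_1,u_2,u_3)(z/|z|^2)$ and $F(0)=0$. This map is continuous on $\overline B$. Away from $0$ it is real analytic with positive components.

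Let $\eta=\min_{\p B}|F|>0$. The Brouwer degree $\deg(F,B,y)$ is constant for $|y|<\eta$. It equals zero, because points $y$ with a negative coordinate have no preimage. Choose $R>R_0$ such that $|F(z)|<\eta$ for $|z|<1/R$.

If $\det DF$ is not identically zero on $B\setminus\{0\}$, it is nonzero almost everywhere. Take $0<|z|<1/R$ with $\det DF(z)\ne0$. If $z$ were the only preimage of $F(z)$ in $B$, the degree would be $\pm1$. So there is a second preimage, and it is not $0$ because $F(z)\ne0$.

If $\det DF\equiv0$, then $DF$ has its maximal rank, at most two, on an open set of full measure. By the constant rank theorem, $F$ is constant along a curve through each point of that set.
\end{proof}

Thus the sufficiency of three windows suggested in \cite{DH} fails for the ball, even when $Q$ is known. The theorem does not apply to the half-space, where the mirror image of the source lies outside the medium.

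\subsection{Fluxes to small windows}
Let $\NN(x,y)$ be the Neumann--Green's function of $D$ that vanishes at infinity. For $y\in\p\Omega$, its Kelvin transform
\[
G(z,y)=4\pi|x|\,\NN(x,y)
\]
is positive and harmonic in $z\in D^*$. The next lemma justifies the familiar leading-order form of the fluxes, for windows of any shapes and relative sizes. It is proved in Appendix~\ref{a:small}.

\begin{lemma}\label{l:small}
Fix distinct points $y_1,\dots,y_N\in\p\Omega$. For any sequence of window configurations with $\Gamma_j\subset B(y_j,\eps)$ and $\eps\to0$, there are constants $T_j>0$, depending on the configuration, such that
\[
4\pi|x|\,u_j(x)/T_j\longrightarrow G(z,y_j)
\]
in $C^1$ on compact subsets of $D^*$.
\end{lemma}

For four windows, the ratios $\Phi_j/\Phi_4$ do not involve $Q$. Up to constant factors they converge to the components of
\begin{equation}\label{e:ratio}
\mathcal R(z)=\big(G(z,y_j)/G(z,y_4)\big)_{j=1,2,3}.
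\end{equation}

\subsection{Four windows on a ball}
Let $\Omega$ be the unit ball, so that $D^*=\{|z|<1\}$. Write $z=\rho e$ with $|e|=1$, and let $t=e\cdot y$. The expansion of $\NN$ in Legendre polynomials $P_n$ \cite[Appendix C]{DH} gives $G(z,y)=g_\rho(t)$, where $g_0=1$ and
\begin{equation}\label{e:g}
g_\rho(t)=\sum_{n\ge0}\frac{2n+1}{n+1}\rho^nP_n(t)=\frac1\rho\int_0^\rho\Pi(\tau,t)\,d\tau,\qquad
\Pi(\tau,t)=\frac{1-\tau^2}{(1+\tau^2-2\tau t)^{3/2}} .
\end{equation}

\begin{lemma}\label{l:mlr}
For $0<\rho<1$ and $t\in[-1,1]$, we have $\p_tg_\rho>0$, and $\p_\rho\log g_\rho$ is strictly increasing in $t$. Consequently $g_\rho/g_{\rho'}$ is strictly increasing in $t$ when $0<\rho'<\rho$.
\end{lemma}
\begin{proof}
The derivative $\p_t\log\Pi(\tau,t)=3/(\tau+\tau^{-1}-2t)$ is positive and strictly increasing in $\tau\in(0,1)$. Its positivity gives the first claim. Its monotonicity shows that $\Pi(\tau,t)/\Pi(\rho,t)$ is strictly decreasing in $t$ for $\tau<\rho$. The second claim follows from
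\[
\p_\rho\log g_\rho(t)=-\frac1\rho+\Big(\int_0^\rho\frac{\Pi(\tau,t)}{\Pi(\rho,t)}\,d\tau\Big)^{-1}.
\]
Integrating in $\rho$ gives the last one.
\end{proof}

The vertices of a regular tetrahedron inscribed in the unit sphere satisfy
\begin{equation}\label{e:design}
\sum_jy_j=0,\qquad \sum_j(e\cdot y_j)(e'\cdot y_j)=\tfrac43\,e\cdot e'\quad\text{for all }e,e'\in\R^3 .
\end{equation}
For a unit vector $e$, the numbers $t_j=e\cdot y_j$ thus have sum $0$ and sum of squares $4/3$. In particular they are not all equal.

\begin{proposition}\label{p:tetra}
For these four vertices, $\mathcal R$ is injective on $\{|z|<1\}$ and its derivative is invertible everywhere.
\end{proposition}
\begin{proof}
\emph{Injectivity.} Suppose that $\mathcal R(\rho e)=\mathcal R(\rho'e')$ with $\rho\ge\rho'$ and $\rho>0$. Set $t_j=e\cdot y_j$ and $s_j=e'\cdot y_j$. For some $c>0$,
\[
g_\rho(t_j)=c\,g_{\rho'}(s_j),\qquad j=1,\dots,4 .
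\]
If $\rho'=0$, all the $t_j$ are equal, which is impossible. If $\rho'=\rho$, every $t_j-s_j$ has the sign of $c-1$. Their sum is zero, so $t_j=s_j$ and $e=e'$.

Now let $0<\rho'<\rho$. The function $q=g_\rho/(c\,g_{\rho'})$ is strictly increasing, and $g_{\rho'}(s_j)=q(t_j)g_{\rho'}(t_j)$. Hence $s_j-t_j$ has the sign of $q(t_j)-1$. These differences sum to zero, so $q(t_*)=1$ for some $t_*\in[-1,1]$. Then $s_j-t_j$ has the sign of $t_j-t_*$. It follows that $|s_j-t_*|\ge|t_j-t_*|$, with equality only if $t_j=t_*$. But \eqref{e:design} gives
\[
\sum_j(s_j-t_*)^2=\tfrac43+4t_*^2=\sum_j(t_j-t_*)^2 .
\]
All the $t_j$ would equal $t_*$, a contradiction.

\emph{The derivative.} At $z=0$ we have $G=1+\frac32z\cdot y+O(|z|^2)$, and the vectors $y_j-y_4$, $j\le3$, are independent. At $z=\rho e\ne0$, let $\alpha e+\rho\,\xi$ with $\xi\perp e$ lie in the kernel of $D\mathcal R$. We may assume that $\alpha\le0$. Setting $\xi_j=\xi\cdot y_j$, there is a constant $\beta$ such that
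\[
\xi_j\,\p_t\log g_\rho(t_j)=\beta-\alpha\,\p_\rho\log g_\rho(t_j),\qquad j=1,\dots,4 .
\]
By \eqref{e:design}, $\sum_j\xi_j=\sum_j\xi_jt_j=0$.

If $\alpha<0$, the right side is a strictly increasing function of $t_j$. Since $\sum_j\xi_j=0$, this function has a zero $t_*$, and $\xi_j$ has the sign of $t_j-t_*$. Then $\sum_j\xi_j(t_j-t_*)=0$ forces all the $t_j$ to equal $t_*$, which is impossible. So $\alpha=0$. All the $\xi_j$ now have the sign of $\beta$ and sum to zero. Hence $\xi=0$.
\end{proof}

\subsection{Recovering the position and the rate}
\begin{theorem}\label{t:four}
In each of the following cases there is an $\eps_0>0$ such that, for any four windows $\Gamma_j\subset B(y_j,\eps_0)$, the exact fluxes $(Qu_j(x))_{j\le4}$ determine $(x,Q)$ uniquely among all pairs with $|x|\ge R$ and $Q>0$.
\begin{enumerate}
\item[(a)] The cell is the unit ball, the $y_j$ form a regular tetrahedron, and $R>1$ is arbitrary.
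\item[(b)] The cell is arbitrary, and the points $y_j\in\p\Omega$ and the radius $R$ are suitably chosen.
\end{enumerate}
No set of three or fewer windows has this property.
\end{theorem}
\begin{proof}
Suppose that $\mathcal R$ is injective with invertible derivative on the closed ball $\{|z|\le1/R\}\subset D^*$. This property persists under small $C^1$ perturbations. By Lemma~\ref{l:small}, the exact ratios $\Phi_j/\Phi_4$ are then injective there for $\eps_0$ small enough. They determine $x$, and $Q=\Phi_4/u_4(x)$. Case (a) now follows from Proposition~\ref{p:tetra}.

For (b), let $h$ be harmonic near $\overline D$ and vanish at infinity. Green's representation formula gives
\[
4\pi|x|\,h(x)=\int_{\p\Omega}G(z,y)\,\p_nh(y)\,dS_y .
\]
For $h=1/|x|$ and $h=x_i/|x|^3$, the left side is $4\pi$ and $4\pi z_i$, respectively. Taking values and gradients at $z=0$ shows that the vectors $(G(0,y),\nabla_zG(0,y))$, $y\in\p\Omega$, span $\R^4$. Choose four points at which they are independent. Then $D\mathcal R(0)$ is invertible, and the inverse function theorem gives the required property for large $R$.

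The last assertion is Theorem~\ref{t:three}.
\end{proof}

\section{Accuracy of the source reconstruction in 2D}\label{s:acc}
We return to the plane and take $\sigma=1$ and $k=0$. The domain and the windows remain arbitrary. Logarithmic cutoffs at infinity show that $1-\sum_j\chi_j\in H$, so \eqref{e:uj} gives $\sum_ju_j=1$. The total rate is thus the sum of the fluxes, and we normalize it to one.

Fix a compact set $S\subset D$ with nonempty interior. Let $\mathcal P_K$ be the set of probability measures on $S$ with at most $K$ atoms. We measure errors by the Wasserstein distance $W_1$, which for $K=1$ is the distance between the two sources. We assume no lower bound on the rates or on the separation of the sources.

\subsection{Sensitivity to a perturbation of the fluxes}
Set $M_p(\lambda)=\int z^p\,d\lambda$ and $\|\lambda\|_m=\max_{0\le p<m}|M_p(\lambda)|$. By the Vandermonde determinant, this is positive for every nonzero measure with at most $m$ atoms.

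\begin{proposition}\label{p:mom}
If $N\ge2m-1$, there are constants $c,C>0$ such that
\[
c\|\lambda\|_m\le|\Phi(\lambda)|\le C\|\lambda\|_m
\]
for every real measure $\lambda$ with at most $m$ atoms, all in $S$.
\end{proposition}
\begin{proof}
It suffices to show that every sequence $\lambda_n=\sum_{l=1}^ma_{l,n}\delta_{z_{l,n}}$ with $z_{l,n}\in S$ and $\|\lambda_n\|_m=1$ has a subsequence along which $\Phi(\lambda_n)$ tends to a nonzero vector. The weights may be unbounded, because atoms can collide. We may assume that the first $m$ moments converge and that $z_{l,n}\to z_l$. Let $Z=\{z_1,\dots,z_m\}$.

Write
\[
R_n(z)=\sum_l\frac{a_{l,n}}{z-z_{l,n}}=\frac{A_n(z)}{B_n(z)},\qquad B_n(z)=\prod_l(z-z_{l,n}).
\]
At infinity $R_n=\sum_pM_p(\lambda_n)z^{-p-1}$, so $A_n$ is the polynomial part of $B_n\sum_{p<m}M_p(\lambda_n)z^{-p-1}$. Hence $A_n$ converges, and $R_n$ tends to a rational function $R$ locally uniformly off $Z$. The first $m$ Laurent coefficients of $R$ at infinity are the limiting moments, so $R\ne0$. Since $R(\infty)=0$, it has a pole in $Z$.

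The potentials $V_n=-\frac1{2\pi}\sum_la_{l,n}\log|z-z_{l,n}|$ satisfy $\p_zV_n=-R_n/4\pi$. For large $|z|$,
\[
-2\pi V_n=M_0(\lambda_n)\log|z|-\re\sum_{p\ge1}\frac{M_p(\lambda_n)}{p\,z^p},
\]
and this converges as $n\to\infty$ because $R_n$ converges uniformly on a large circle. Thus $V_n$ converges with all its derivatives on compact subsets of $\C\setminus Z$. The limit $V$ has an unbounded gradient near the pole of $R$.

Choose $\theta\in C_c^\infty(D)$ equal to one near $Z$. For large $n$, the concentration generated by $\lambda_n$ is $\theta V_n+v_n$, where $v_n\in H$ solves
\[
\E(v_n,\varphi)=\int_D(2\nabla\theta\cdot\nabla V_n+V_n\Delta\theta)\,\varphi\,dx\qquad\text{for all }\varphi\in H .
\]
The source terms converge in $C_c^\infty(D)$. Hence $v_n$ tends to some $v$ in $H$, and by elliptic estimates also in $C^1$ up to compact subarcs of the windows. Let $f$ be the flux density of $P=\theta V+v$.

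The flux $\Phi_j(\lambda_n)$ equals $-\E(v_n,\chi_j)$ for perfect windows, where $\chi_j$ is chosen to vanish on the support of $\theta$. It equals $\kappa\int_{\Gamma_j}v_n\,ds$ for partial windows. In both cases it converges to $\int_{\Gamma_j}f\,ds$.

The function $P$ is harmonic in $D\setminus Z$. It is not identically zero, because $v$ is smooth in $D$ and $V$ is singular. By unique continuation, $f$ does not vanish identically on any window. An alternation of $f$ of length $2m$ would persist for large $n$, which Lemma~\ref{l:alt} forbids. By Lemma~\ref{l:mean}, the limiting fluxes are not all zero.
\end{proof}

\begin{theorem}\label{t:stab}
If $N\ge4K-1$, there is a constant $C$ such that
\[
W_1(\mu,\nu)\le C\,|\Phi(\mu)-\Phi(\nu)|^{1/(2K-1)}\qquad\text{for all }\mu,\nu\in\mathcal P_K .
\]
No number or placement of windows gives a larger exponent.
\end{theorem}
\begin{proof}
Let $m=2K$ and $\lambda=\mu-\nu\neq0$, and let $X=\{z_1,z_2,\dots\}$ be the support of $\lambda$. Take a minimal spanning tree of $X$. Removing an edge of length $\ell$ splits $X$ into two sets $A$ and $X\setminus A$ at distance at least $\ell$. Transporting mass along the tree gives $W_1(\mu,\nu)\le\sum\ell\,|\lambda(A)|$, where the sum is over the edges.

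Fix an edge, and let $O$ be the union of the disks of radius $\ell/3$ centered on $A$. Its boundary has length at most $2\pi m\ell/3$ and stays at distance at least $\ell/3$ from $X$. The divided differences of the indicator of $A$ therefore satisfy
\[
\big|1_A[z_1,\dots,z_{q+1}]\big|=\Big|\frac1{2\pi i}\oint_{\p O}\frac{dz}{(z-z_1)\cdots(z-z_{q+1})}\Big|\le m\,(3/\ell)^q .
\]
Since $S$ is bounded, Newton's formula interpolates $1_A$ on $X$ by a polynomial of degree less than $m$ with coefficients $O(\ell^{1-m})$. Thus
\[
\ell\,|\lambda(A)|\le\ell\min\{1,\,C\ell^{1-m}\|\lambda\|_m\}\le\big(C\|\lambda\|_m\big)^{1/(m-1)} .
\]
Summing over the edges and applying Proposition~\ref{p:mom} proves the estimate.

For sharpness, choose the origin so that $\{|z|\le r\}\subset S$. For $0<(m-1)h\le r/2$, set
\begin{equation}\label{e:pair}
\mu_h=2^{2-m}\sum_{l\text{ even}}\binom{m-1}{l}\delta_{lh},\qquad
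\nu_h=2^{2-m}\sum_{l\text{ odd}}\binom{m-1}{l}\delta_{lh}.
\end{equation}
Both measures belong to $\mathcal P_K$, and $W_1(\mu_h,\nu_h)\ge h$. Their fluxes differ by finite differences of order $m-1$ of the smooth functions $u_j$, which are $O(h^{2K-1})$.
\end{proof}

\subsection{Localization error with multinomial noise}
We now use the multinomial noise model of \cite{DH3,DH}. The cell absorbs $n$ independent particles and observes the window counts, whose probabilities are $\Phi_j(\mu)$.

\begin{theorem}\label{t:stat}
If $N\ge4K-1$, there are constants $c,C>0$ such that for all $n\ge1$,
\[
c\,n^{-1/(4K-2)}\le\inf_{\hat\mu}\sup_{\mu\in\mathcal P_K}\mathbb E\,W_1(\hat\mu,\mu)\le C\,n^{-1/(4K-2)},
\]
where the infimum is over all estimators based on the counts. The constant $c$ depends only on $K$ and $S$, and not on the number or placement of the windows.
\end{theorem}
\begin{proof}
Let $\hat\Phi$ be the vector of empirical frequencies, and let $\hat\mu$ minimize $|\Phi(\cdot)-\hat\Phi|$ over the compact set $\mathcal P_K$. Then $\mathbb E|\Phi(\hat\mu)-\Phi(\mu)|\le2\,\mathbb E|\hat\Phi-\Phi(\mu)|\le2n^{-1/2}$. Theorem~\ref{t:stab} and Jensen's inequality give the upper bound.

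For the lower bound we use \eqref{e:pair}. Define the probability densities with respect to $d\vartheta/2\pi$
\[
p_\mu(\vartheta)=\int\frac{r^2-|z|^2}{|re^{i\vartheta}-z|^2}\,d\mu(z),\qquad \mu\in\{\mu_h,\nu_h\}.
\]
Poisson's formula gives $\Phi_j(\mu)=\int u_j(re^{i\vartheta})\,p_\mu(\vartheta)\,d\vartheta/2\pi$. A window label can therefore be generated by drawing $\vartheta$ from $p_\mu$ and then choosing $j$ with probability $u_j(re^{i\vartheta})$. The second step does not depend on $\mu$, so it cannot increase the Kullback--Leibler divergence.

Both densities are at least $1/3$, and their difference is uniformly $O(h^{m-1})$. The divergence between the two laws of $n$ labels is thus at most $C_1nh^{2m-2}$, with $C_1$ depending only on $m$ and $r$. Take $h=c_1n^{-1/(2m-2)}$ with $c_1=c_1(m,r)$ small. By Pinsker's inequality, the total variation distance between the two laws is at most $1/2$. Any estimator then has error at least $h/2$ with probability at least $1/4$ under one of them.
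\end{proof}

\section{Concluding remarks}
We have determined when window fluxes identify their sources in the exact diffusion model. In the plane the answer is complete and requires no small parameter. In space the obstruction for three windows is general. Our positive result there requires small windows, and it excludes sources very close to the ball, or at moderate distance from a general cell. The constants $\eps_0$ and $C$ come from compactness arguments and are not explicit.

\subsection{Some principles for cell sensing}
\begin{enumerate}
\item In the plane, one source requires three windows and each further source requires four more, although it has only three parameters.
\item Obstacles, degradation, imperfect binding and receptor clustering do not change this count, provided that the medium is known.
\item In the plane, for pure diffusion and a given number of absorbed particles, windows beyond $4K-1$ improve the worst-case error by at most a bounded factor.
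\item In space a fourth window is necessary. When four windows are well placed, the cell does not need to know the emission rate.
\end{enumerate}
We do not know the number of windows needed for several sources in three dimensions, or whether four windows can locate one source throughout the exterior of every convex cell.

\appendix
\section{Truncation and reciprocity}\label{a:energy}
Since the windows are nonempty and $D$ is connected, Poincar\'e's inequality bounds the $H^1$ norm on each bounded part of $D$ by a multiple of $\E^{1/2}$. The elements of $H$ are therefore functions with well-defined traces.

\begin{lemma}\label{l:trunc}
Let $v\in H^1_{\rm loc}(\overline D)$ have finite energy and, for perfect windows, zero trace on $\Gamma_a$. If $|v|\le|g|$ outside a bounded set for some $g\in H$, then $v\in H$.
\end{lemma}
\begin{proof}
For $\psi\in C_c^\infty(\R^2)$ we have $\psi v\in H$. Subtracting such a function, we may assume that $|v|\le|g|$ everywhere. Let $g_n\to g$ in $H$, with each $g_n$ of bounded support. The functions $\max(-|g_n|,\min(v,|g_n|))$ belong to $H$, have bounded energy, and converge to $v$ in $L^2_{\rm loc}$. Weak compactness gives $v\in H$.
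\end{proof}

We apply the lemma to $v=w1_U$, where $U$ is a nodal domain of $w$ that contains no source. This function is locally Lipschitz in $D$ with gradient $1_U\nabla w$, and $wv=v^2$. Hence $\E(w,v)=\E(v,v)$. We take $g=(1-\theta)P$ when $w=P$, and $g=\sum_jc_j(u_j-\chi_j)$ when $w=\sum_jc_ju_j$.

To prove \eqref{e:recip}, note that $\E(\theta P,u_j)=0$, because $Lu_j=0$ and $\theta P$ has compact support in $D$. So $\E(P,u_j)=\E((1-\theta)P,u_j)$.

For partial windows, this equals $\kappa\int_{\Gamma_j}P\,ds=\Phi_j$ by \eqref{e:uj}, and it equals $\int u_j\,d\lambda$ by \eqref{e:weak}. For perfect windows it is zero, and Green's formula gives
\[
\Phi_j=-\E(P,\chi_j)=\E(P,u_j-\chi_j)=\int u_j\,d\lambda .
\]
The same computation holds in three dimensions, with the flux defined in the weak form $-\E(P,\chi_j)$.

\section{The small-window limit in three dimensions}\label{a:small}
We prove Lemma~\ref{l:small}. Fix $j$. Consider the functions of finite energy that vanish at infinity, are at least $1$ on $\Gamma_j$, and are at most $0$ on the other windows. Truncation to $[0,1]$ does not increase the energy, so $u_j$ minimizes $\E$ in this class. Consequently, for $\varphi$ of finite energy vanishing at infinity,
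\begin{equation}\label{e:sign}
\E(u_j,\varphi)\ge0\quad\text{if $\varphi\ge0$ on $\Gamma_j$ and $\varphi\le0$ on the other windows.}
\end{equation}
Set $b_l=\E(u_j,\chi_l)$. Then $b_j=\E(u_j,u_j)>0$, and $b_l\le0$ for $l\ne j$. With $\chi=\chi_j-\sum_{l\ne j}\chi_l$, define $T_j=\sum_l|b_l|=\E(u_j,\chi)$.

Fix $x\in D$, and let $\theta\in C_c^\infty(D)$ equal one near $x$. Put $\varphi_x=(1-\theta)\NN(x,\cdot)$. Since $u_j$ is harmonic,
\[
u_j(x)=\E(u_j,\NN(x,\cdot))=\E(u_j,\varphi_x).
\]
On the windows, the function $\psi=\varphi_x-\sum_l\NN(x,y_l)\chi_l$ is bounded in absolute value by
\[
\eta=\max_l\sup_{y\in\Gamma_l}|\NN(x,y)-\NN(x,y_l)|,
\]
which tends to zero with $\eps$. Applying \eqref{e:sign} to $\eta\chi\pm\psi$ gives
\[
\Big|\frac{u_j(x)}{T_j}-\sum_l\frac{b_l}{T_j}\,\NN(x,y_l)\Big|\le\eta .
\]

Let $(\beta_l)$ be any subsequential limit of $(b_l/T_j)$. Then $\sum_l|\beta_l|=1$, $\beta_j\ge0$, and $\beta_l\le0$ for $l\ne j$. Since $u_j>0$, we also have $\sum_l\beta_l\NN(x,y_l)\ge0$ for all $x\in D$. As $x\to y_l$, the function $\NN(x,y_l)$ tends to $+\infty$ while the other terms stay bounded. This forces $\beta_l=0$ for $l\ne j$, so $\beta_j=1$.

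Hence $u_j/T_j\to\NN(\cdot,y_j)$ pointwise in $D$. The Kelvin transforms $4\pi|x|u_j(x)/T_j$ are positive and harmonic in all of $D^*$. Harnack's inequality and interior derivative estimates then give $C^1$ convergence on compact subsets of $D^*$. \qed

\end{document}
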